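\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theory}{Theorem}
\renewcommand{\thetheory}{\Alph{theory}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Bergman spaces without the approximation property]{Bergman spaces of bounded pseudoconvex domains without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
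We study whether the Bergman space $A^p(\Omega)$ of a bounded domain must have a basis, must be complemented in $L^p(\Omega)$, or must at least have the approximation property. All three questions have a negative answer for every $1<p<\infty$ with $p\neq2$. Using sampling and synthesis operators together with order bounded Carleson embeddings, we show that every closed subspace of $l^p$ is isomorphic to a complemented subspace of $A^p(\Omega)$ for some bounded domain $\Omega\subset\C^3$, which can be taken pseudoconvex if $p>2$. For pseudoconvex domains the exponent $2$ is a threshold: if $\frac{2n+2}{n+2}<p<2$, then the Bergman space of every bounded pseudoconvex domain in $\C^n$ is complemented in $L^p$ and isomorphic to $l^p$. As an application, we determine the isomorphism types of weighted Fock spaces in two or more variables.
\end{abstract}
\maketitle

\section{Introduction}

The linear structure of Bergman spaces has been studied since Lindenstrauss and Pe{\l}czy\'nski \cite{LP} proved that the Bergman space $A^p(\D)$ of the disk is isomorphic to $l^p$. This paper is concerned with what remains of their theorem on an arbitrary bounded domain.

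Let $1<p<\infty$, let $U\subset\C^n$ be open, and let $w$ be a positive continuous function on $U$. The space $A^p(U,w)$ consists of the holomorphic functions $f$ on $U$ with
$$\|f\|^p_{A^p(U,w)}:=\int_U|f|^pw\,dV<\infty,$$
where $dV$ is Lebesgue measure. For $w\equiv1$ we write $A^p(U)$.

The argument of \cite{LP} applies whenever there is a bounded projection from $L^p(\Omega)$ onto $A^p(\Omega)$. The Bergman projection is one on the ball \cite{FR}, on strongly pseudoconvex domains \cite{LS,PS} and on convex domains of finite type \cite{MS}. On other domains it can be unbounded for some, or even all, $p\neq2$ \cite{Ba,Ze}, but this does not exclude other projections. Indeed, Chakrabarti, Edholm and McNeal \cite{CEM} proved that on a bounded Reinhardt domain the square partial sums of the Laurent series converge in $A^p$. Chakrabarti and Edholm \cite{CE} then used this basis to construct projections on monomial polyhedra that are bounded for exponents at which the Bergman projection is not. For a general domain it is known that $A^p(\Omega)$ embeds almost isometrically into $l^p$; see \cite{KW}.

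These results lead to the following problem, which to our knowledge has been open both for general and for pseudoconvex domains. \emph{Let $\Omega\subset\C^n$ be a bounded domain and $p\neq2$. Does $A^p(\Omega)$ have a Schauder basis? Is it complemented in $L^p(\Omega)$? Does it at least have the approximation property?}

\begin{definition}
A Banach space $X$ has the approximation property if its identity operator is a limit of finite rank operators, uniformly on each compact subset of $X$.
\end{definition}

Spaces with a basis have this property, as do the spaces $L^p$, and it passes to complemented subspaces. A negative answer to the third question therefore settles the other two. We prove the following.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}[(1)]
\item Let $2<p<\infty$ and $n\geq3$. For every closed subspace $E$ of $l^p$, there is a bounded pseudoconvex domain $\Omega\subset\C^n$ such that $E$ is isomorphic to a complemented subspace of $A^p(\Omega)$.
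\item Let $1<p<2$.
\begin{enumerate}[(i)]
\item If $n\geq3$, then for every closed subspace $E$ of $l^p$, there is a bounded domain $\Omega\subset\C^n$ such that $E$ is isomorphic to a complemented subspace of $A^p(\Omega)$.
\item If $n\geq1$ and $p>\frac{2n+2}{n+2}$, then for every bounded pseudoconvex domain $\Omega\subset\C^n$, there is a projection from $L^p(\Omega)$ onto $A^p(\Omega)$ whose norm is bounded in terms of $n$ and $p$ only. Moreover, $A^p(\Omega)$ is isomorphic to $l^p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $p\neq2$, the space $l^p$ has subspaces without the approximation property. Hence (1) and (2)(i) answer all three questions in the negative. Part (2)(ii), which needs no boundary regularity, shows that (1) cannot be extended across $p=2$. We do not decide the pseudoconvex case for $1<p\leq\frac{2n+2}{n+2}$, and our counterexamples do not cover $n\leq2$ or domains with smooth boundary.

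Our construction shares the use of sampling and synthesis with the method by which Chen, He and Wang \cite{CHW}, following Lef\`evre and Rodr\'iguez-Piazza \cite{LR}, characterized the $r$-summing Carleson embeddings on weighted Fock spaces. They synthesize entire functions from sequences and restrict them to the cells of a lattice, which reduces an embedding to a diagonal operator on $l^p$ \cite[Lemmas 3.6 and 3.7]{CHW}. They also bound an embedding by integrating the norms of the point evaluations, that is, by order boundedness \cite[Proposition 3.9]{CHW}. In our setting the measure is not prescribed. Given $E$, we first choose a synthesis operator $T$ from $E$ to the entire functions on $\C^2$, and only then a measure $\mu=\tau+\sigma$. The part $\tau$ is atomic and makes $T$ a diagonal isometry into $L^p(\tau)$. The part $\sigma$ makes $T$ order bounded into $L^p(\sigma)$ with a small bound. Nevertheless, by Liouville's theorem, $\sigma$ forces the samples of every entire function in $L^p(\mu)$ to lie in $E$. Growth restrictions of this kind have been used to produce finite-dimensional Bergman spaces, first in \cite{Wi} and recently on unbounded pseudoconvex domains in \cite{BGN,Yu}.

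The main difficulty is pseudoconvexity, since the weights obtained by smoothing $\mu$ are far from being of the form $e^{-\varphi}$ with $\varphi$ plurisubharmonic. We remove the zero set of an entire function $A$ and multiply by $|A|^{p-2}$. This factor still excludes poles, and for $p>2$ it supplies the missing curvature. A one-variable effect of this type underlies the counterexamples of Forn{\ae}ss and Sibony \cite{FS} to $L^p$ estimates for $\db$. For $p<2$ it is instead the $L^p$ norm that carries extra curvature, as in the work of Berndtsson and P\u{a}un \cite{BP}. We exploit this through a Bergman projection weighted by the K\"ahler--Einstein volume, an analogue of Bers' projection \cite{Be} in one variable.

As a further application, we show that the weighted Fock spaces on $\C^n$, $n\geq2$, are up to isomorphism exactly the closed subspaces of $l^p$ (Theorem \ref{fock}).

Section \ref{pre} collects the tools, Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{app} gives the applications.

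We always assume $1<p<\infty$, and $p'$ is the conjugate exponent. We put $\N=\{1,2,\dots\}$ and $\langle x,y\rangle=\sum_kx_ky_k$ for sequences. Points of $\C^2$ are written $\zeta=(z,u)$, and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the functions, points and indices involved.

\section{Preliminaries}\label{pre}

\subsection{Subspaces of $l^p$}

The first part of the next theorem grew out of Enflo's work \cite{En}. It is due to Davie and Figiel for $p>2$ and to Szankowski for $p<2$; see \cite[Theorems I.2.d.6 and II.1.g.4]{LT}. The second part is due to Pe{\l}czy\'nski; see \cite[Theorem I.2.a.3]{LT}.

\begin{theory}\label{banach}
\mbox{}
\begin{enumerate}[(1)]
\item If $p\neq2$, then $l^p$ has a closed subspace without the approximation property.
\item Every infinite-dimensional complemented subspace of $l^p$ is isomorphic to $l^p$.
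\end{enumerate}
\end{theory}

A small perturbation puts a subspace into a convenient form.

\begin{lemma}\label{relations}
Let $E\subset l^p$ be a closed subspace and $\eps>0$. There are a set $I\subset\N$ and sequences $c_m=\{c_{m,k}\}_k\in l^1$, $m\in I$, with all entries nonzero, such that the Banach--Mazur distance from $E$ to
\begin{equation}\label{E}
\{x\in l^p:\langle x,c_m\rangle=0\text{ for all }m\in I\}
\end{equation}
is at most $1+\eps$.
\end{lemma}

\begin{proof}
The annihilator $E^\perp\subset l^{p'}$ is separable. By Markushevich's theorem \cite[Proposition I.1.f.3]{LT} and the Hahn--Banach theorem, there are $y_m\in E^\perp$ and $b_m\in l^p$, indexed by a possibly finite or empty set $I\subset\N$, such that the $y_m$ span a dense subspace of $E^\perp$ and $\langle b_m,y_l\rangle=\delta_{ml}$. Elements of $l^1$ with no zero entry are dense in $l^{p'}$. So, given $0<\delta<1$, we can choose such $c_m$ with $\sum_m\|c_m-y_m\|_{p'}\|b_m\|_p<\delta$. The operator
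$$Ux=x+\sum_{m\in I}\langle x,c_m-y_m\rangle b_m$$
is within $\delta$ of the identity of $l^p$, and $\langle Ux,y_l\rangle=\langle x,c_l\rangle$. It therefore maps the space \eqref{E} onto $E$. Take $\delta$ small.
\end{proof}

We also need the standard discretization of a Bergman space; compare \cite{KW,LP}.

\begin{lemma}\label{discrete}
Let $w$ be positive and continuous on an open set $U\subset\C^n$, and let $\eps>0$. There are a subspace $L\subset L^p(U,w\,dV)$ isometric to $l^p$ and a linear map $J:A^p(U,w)\to L$ such that $\|f-Jf\|\leq\eps\|f\|$.
\end{lemma}

\begin{proof}
Partition $U$ into half-open cubes $U_j$, $j\in\N$, with closures in $U$. The unit ball of $A^p(U,w)$ is equicontinuous on each $\overline{U_j}$. Divide $U_j$ into finitely many cubes on which every function in that ball has oscillation at most $\eps(2^j\int_{U_j}w\,dV)^{-1/p}$. Let $L$ consist of the functions in $L^p(U,w\,dV)$ that are constant on each small cube, and let $Jf$ take on each small cube the value of $f$ at its center.
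\end{proof}

\subsection{Domains and weights}

For a smooth strictly plurisubharmonic function $\varphi$, let $(\cdot,\cdot)_\varphi$ and $|\cdot|_\varphi$ be the inner product and norm on $(1,0)$-forms and $(0,1)$-forms given by the inverse $(\varphi^{j\bar k})$ of the matrix $(\varphi_{j\bar k})$. The next two theorems are used only for part (2)(ii). The first is due to Cheng and Yau \cite{CY} and Mok and Yau \cite{MY}. The second is H\"ormander's estimate; see \cite[Chapter VIII, \S6]{De}.

\begin{theory}\label{KE}
On every bounded pseudoconvex domain there is a smooth strictly plurisubharmonic function $\psi$ such that $\det(\psi_{j\bar k})=e^\psi$ and the K\"ahler metric $(\psi_{j\bar k})$ is complete.
\end{theory}

\begin{theory}\label{hor}
Let $\varphi$ be smooth and strictly plurisubharmonic on a pseudoconvex domain $\Omega$. If $\alpha$ is a $\db$-closed $(0,1)$-form with $\int_\Omega|\alpha|_\varphi^2e^{-\varphi}dV<\infty$, then $\db v=\alpha$ has a solution with
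$$\int_\Omega|v|^2e^{-\varphi}dV\leq\int_\Omega|\alpha|_\varphi^2e^{-\varphi}dV.$$
\end{theory}

Our domains will be of Hartogs type over the complement of a family of lines.

\begin{lemma}\label{remove}
Let $H$ be an entire function on $\C^2$ whose zero set is a locally finite union of complex lines, with $dH\neq0$ at the points lying on just one line. If $f$ is holomorphic on $\{H\neq0\}$ and $|f|^p|H|^{p-2}$ is locally integrable on $\C^2$, then $f$ extends to an entire function.
\end{lemma}

\begin{proof}
Near a point on just one line, choose affine coordinates $(s,s')$ in which the line is $\{s=0\}$, so that $|H|$ is comparable to $|s|$. Expand $f=\sum_kf_k(s')s^k$. The mean of $|f(\cdot,s')|^p$ over $|s|=r$ is at least $|f_k(s')|^pr^{kp}$. Since $\int_0r^{kp+p-1}dr=\infty$ for $k\leq-1$, these $f_k$ vanish. The remaining points of $\{H=0\}$ form a discrete set, which is removable by Hartogs' theorem.
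\end{proof}

\begin{lemma}\label{hartogs}
Let $H\not\equiv0$ be entire on $\C^2$, and put $D=\{H\neq0\}$. Let $\rho$ be positive and continuous on $D$ with $\rho(\zeta)\lesssim\langle\zeta\rangle^{-1}$. Then
$$\Omega=\{(t,t\zeta):\zeta\in D,\ 0<|t|<\rho(\zeta)\}$$
is a bounded domain in $\C^3$, and $A^p(D,\rho^6)$ is isomorphic to a complemented subspace of $A^p(\Omega)$. If $-\log\rho$ is plurisubharmonic on $D$, then $\Omega$ is pseudoconvex.
\end{lemma}

\begin{proof}
The set $\Omega$ is bounded because $|(t,t\zeta)|=|t|\langle\zeta\rangle$, and connected because $D$ is. The map $(t,\zeta)\mapsto(t,t\zeta)$ is a biholomorphism onto $\Omega$ from the subset $\{\log|t|-\log\rho(\zeta)<0\}$ of the pseudoconvex domain $(\C\setminus\{0\})\times D$. This gives the last assertion.

Averaging over the rotations $\xi\mapsto e^{i\theta}\xi$ of $\Omega$ is a contractive projection of $A^p(\Omega)$ onto the functions of the form $F(t,t\zeta)=h(\zeta)$. The real Jacobian of the above map is $|t|^4$, so for such functions
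$$\int_\Omega|F|^pdV=\frac\pi3\int_D|h|^p\rho^6dV.\qedhere$$
\end{proof}

The last lemma of this section provides an entire function whose modulus follows a weight of arbitrarily large curvature. Here $dA$ is area measure.

\begin{lemma}\label{onevar}
Let $\Lambda:\C\to[1,\infty)$ be continuous. There are an entire function $a$ with only simple zeros, a smooth function $\chi_0$ with $\partial^2\chi_0/\partial s\partial\bar s\geq\Lambda$, a continuous subharmonic function $\chi_1$, and a function $g\geq0$ with $\int_\C g\Lambda\,dA\leq1$, such that
$$-2-g\leq\log|a|-\chi_0-\chi_1\leq2.$$
\end{lemma}

\begin{proof}
Choose a smooth convex function $\theta$ on $[0,\infty)$ with $\theta(0)=0$ and $\theta'(|s|^2)\geq\Lambda(s)$, and put $\chi_0(s)=\theta(|s|^2)$. Define $r_k$ by $\theta(r_k^2)=k$ for $k\in\N$. Let $\tilde\chi$ be the radial function that equals $1$ for $|s|\leq r_1$, equals $k$ for $|s|=r_k$, and is affine in $\log|s|$ in between. Since $\chi_0$ is increasing and convex in $\log|s|$,
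$$\tilde\chi(s)=1+\sum_k\alpha_k\log^+\frac{|s|}{r_k}\quad\text{with }\alpha_k\geq0,\qquad 0\leq\tilde\chi-\chi_0\leq1.$$
Take disjoint bounded open annuli $J_k$ centered at $0$ and containing the circles $|s|=r_k$. For $N_k\in\N$ put
$$g_k(s)=\log\big|1-(s/r_k)^{N_k}\big|-N_k\log^+\frac{|s|}{r_k}.$$
Then $g_k\leq\log2$. As $N_k\to\infty$, $g_k$ tends to $0$ uniformly off $J_k$ and pointwise off $|s|=r_k$. By Jensen's formula, $g_k$ has mean zero on every circle centered at $0$. Hence $\int_{J_k}|g_k|dA=2\int_{J_k}g_k^+dA\to0$. We may thus fix $N_k\geq\max(k,\alpha_k)$ so that $|g_k|\leq2^{-k}$ off $J_k$ and $\int_{J_k}|g_k|\Lambda\,dA\leq2^{-k}$. Put
$$a(s)=\prod_k\big(1-(s/r_k)^{N_k}\big),\qquad\chi_1(s)=\sum_k(N_k-\alpha_k)\log^+\frac{|s|}{r_k},$$
and let $g=|g_k|$ on $J_k$ and $g=0$ elsewhere. The required bounds follow from
$$\log|a|-\chi_0-\chi_1=\sum_kg_k+(\tilde\chi-\chi_0-1).\qedhere$$
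\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It suffices to prove (1) and (2)(i) for $n=3$. Indeed, $F\mapsto F(\cdot,0)$ defines a bounded projection of $A^p(\Omega\times\D^{n-3})$ onto a copy of $A^p(\Omega)$.

\subsection{Synthesis and sampling}\label{construction}

Fix $0<\eps<1$. By Lemma \ref{relations}, we may assume that $E$ is the space \eqref{E}.

For each $k\in\N$, interpolate logarithms of the numbers $c_{m,k}$ by an entire function and take its exponential. This gives a zero-free entire function $\gamma_k$ on $\C$ with
$$\gamma_k(m)=c_{m,k},\qquad m\in I.$$
Choose real numbers $u_k\geq1$ with $u_{k+1}\geq4u_k$ and $u_k\geq2^k\max_{|z|\leq k}|\gamma_k(z)|$, and let $G(u)=\prod_k(1-u/u_k)$. For $x\in l^\infty$, define
$$Tx(z,u)=\sum_kx_k\gamma_k(z)\frac{G(u)}{u-u_k}.$$
On any compact set, $|\gamma_k(z)|/|u-u_k|\leq2^{1-k}$ for large $k$. So $Tx$ is entire, and the family $\{Tx:\|x\|_\infty\leq1\}$ is locally bounded and hence equicontinuous on compact sets. Moreover,
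\begin{equation}\label{row}
Tx(z,u_k)=x_k\gamma_k(z)G'(u_k).
\end{equation}
Put $d_k=\gamma_k(0)G'(u_k)\neq0$, and define the sampling operator on entire functions by
$$Sf=\{f(0,u_k)/d_k\}_k.$$
Then $STx=x$. The norm of the point evaluation on $T(E)$,
$$M(\zeta)=\sup\{|Tx(\zeta)|:x\in E,\ \|x\|_p\leq1\},$$
is a continuous function on $\C^2$.

\begin{lemma}\label{asymp}
For fixed $z\in\C$ and $m\in I$,
$$\frac{Tx(z,u)}{G(u)}\to0,\qquad\frac{u\,Tx(m,u)}{G(u)}\to\langle x,c_m\rangle$$
as $i\to\infty$, uniformly for $|u|=2u_i$ and $\|x\|_\infty\leq1$.
\end{lemma}

\begin{proof}
If $|u|=2u_i$, then $|u-u_k|\geq\frac12\max(|u|,u_k)$ for every $k$. Therefore
$$\left|\frac{Tx(z,u)}{G(u)}\right|\leq2\sum_k\frac{|\gamma_k(z)|}{\max(2u_i,u_k)}$$
and
$$\left|\frac{u\,Tx(m,u)}{G(u)}-\langle x,c_m\rangle\right|=\left|\sum_k\frac{x_kc_{m,k}u_k}{u-u_k}\right|\leq2\sum_k\frac{|c_{m,k}|u_k}{\max(2u_i,u_k)}.$$
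Since $\sum_k|\gamma_k(z)|/u_k<\infty$ and $c_m\in l^1$, dominated convergence applies.
\end{proof}

Let $Z\subset(0,1)$ be a countable set. It will be empty in the proof of Theorem \ref{main}, and nonempty only in Section \ref{app}. We consider the following \emph{test lines}. Each carries a sequence of circles, indexed by $i\in\N$, and a positive function $q$ on these circles:
$$\begin{array}{lll}
\text{line}&\text{circles}&q\\ \hline
\text{row }\{u=u_k\},\ k\in\N&|z|=i&|z\gamma_k(z)|^{-1}\\
\text{column }\{z=m\},\ m\in I&|u|=2u_i&|u/G(u)|\\
\text{auxiliary line }\{z=z_0\},\ z_0\in Z\quad&|u|=2u_i\quad&|G(u)|^{-1}.
\end{array}$$
By \eqref{row} and Lemma \ref{asymp}, on each test line the maximum of $qM$ over the $i$-th circle tends to $0$. For the columns this uses $\langle x,c_m\rangle=0$ for $x\in E$.

Choose a sequence of test lines in which each one occurs infinitely often. On the $j$-th line of this sequence, choose one of its circles $C_j$ so large that
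\begin{equation}\label{circles}
qM\leq\eps2^{-j}\quad\text{and}\quad\min(|z+u|,|z-u|)\geq j\qquad\text{on }C_j.
\end{equation}
Let $\sigma_j$ be $q^p$ times the normalized arc length on $C_j$, and let $\tau_k$ be the point mass at $(0,u_k)$ of size $|d_k|^{-p}$. Put
$$\tau=\sum_k\tau_k,\qquad\sigma=\sum_j\sigma_j,\qquad\mu=\tau+\sigma.$$

\begin{proposition}\label{rigid}
\mbox{}
\begin{enumerate}[(1)]
\item For $x\in E$, we have $\int|Tx|^pd\mu\leq(1+\eps)\|x\|_p^p$.
\item If $f$ is entire and $\int|f|^pd\mu<\infty$, then $Sf\in E$ and $\|Sf\|_p^p\leq\int|f|^pd\mu$. Moreover, $f=TSf$ on every test line.
\end{enumerate}
\end{proposition}

\begin{proof}
For every entire $f$ we have $\int|f|^pd\tau=\|Sf\|_p^p$. By \eqref{circles}, $T:E\to L^p(\sigma)$ is order bounded with $\int M^pd\sigma\leq\eps$. This proves (1).

Let $f$ be as in (2), and put $x=Sf\in l^p$. Since $\int|f|^pd\sigma_j\to0$, each test line carries circles, with radii tending to infinity, on which the means of $q|f|$ tend to $0$.

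On the $k$-th row, Cauchy's estimates then show that the entire function $f(\cdot,u_k)/\gamma_k$ is constant. Evaluating at $z=0$ and using \eqref{row}, we get $f=Tx$ on every row. Hence for each $z$ the function
$$u\mapsto\frac{f(z,u)-Tx(z,u)}{G(u)}$$
is entire. Let $z\in I\cup Z$. On the corresponding line $q\geq1/|G|$. So by Lemma \ref{asymp}, the means of the modulus of this function tend to $0$ along a sequence of circles, and the function vanishes. Thus $f=Tx$ on all test lines.

Finally, on the column $\{z=m\}$ the means of $q|f|=|u\,Tx(m,u)/G(u)|$ tend to $|\langle x,c_m\rangle|$ by Lemma \ref{asymp}. Therefore $\langle x,c_m\rangle=0$, and $x\in E$.
\end{proof}

We next replace $\mu$ by a smooth weight. List the measures $\tau_k$ and $\sigma_j$ as $\mu_\nu$, $\nu\in\N$, and let $K_\nu$ be the support of $\mu_\nu$. By construction,
\begin{equation}\label{escape}
\min_{K_\nu}|z+u|\to\infty\quad\text{and}\quad\min_{K_\nu}|z-u|\to\infty\qquad\text{as }\nu\to\infty.
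\end{equation}
Fix a smooth radial probability density $\eta$ supported in the unit ball of $\C^2$, and put $\eta_\delta(\zeta)=\delta^{-4}\eta(\zeta/\delta)$. For numbers $0<\delta_\nu<1$ and a function $\Theta(\zeta)=\theta(|\zeta|^2)$, with $\theta$ smooth, convex and increasing, define
\begin{equation}\label{w}
w_\nu=\mu_\nu*\eta_{\delta_\nu},\qquad w=e^{-\Theta}+\sum_\nu w_\nu.
\end{equation}
The sum is locally finite, so $w$ is smooth and positive. Note that $\Theta$ is plurisubharmonic and can be chosen above any given locally bounded function.

\begin{lemma}\label{smooth}
Every entire function $f$ satisfies $\int|f|^pd\mu\leq\int|f|^pw\,dV$. If the $\delta_\nu$ are small enough and $\Theta$ is large enough, then
$$\int_{\C^2}|Tx|^pw\,dV\leq(1+3\eps)\|x\|_p^p,\qquad x\in E.$$
\end{lemma}

\begin{proof}
The first assertion is the sub-mean value inequality for $|f|^p$. By equicontinuity, for small $\delta_\nu$ we have
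$$\int|Tx|^pw_\nu\,dV\leq\int|Tx|^pd\mu_\nu+\eps2^{-\nu}$$
for all $x$ in the unit ball of $E$. Take $\Theta$ so large that $\int M^pe^{-\Theta}dV\leq\eps$, and apply Proposition \ref{rigid}(1).
\end{proof}

For the rest of this section $Z=\emptyset$. Then the function
$$Q(z,u)=G(u)\sin\pi z$$
vanishes on every $K_\nu$. On the support of $w_\nu$ we therefore have $|Q|\leq B_\nu\delta_\nu$ and $w_\nu\leq B_\nu\delta_\nu^{-4}$, with $B_\nu$ independent of $\delta_\nu$. Since $4p>4$, we may decrease the $\delta_\nu$ and increase $\Theta$ so that, in addition to Lemma \ref{smooth},
\begin{equation}\label{small}
|Q|^{4p}w\lesssim\langle\zeta\rangle^{-6}.
\end{equation}

\begin{lemma}\label{criterion}
Let $H\not\equiv0$ be an entire function vanishing on $\{Q=0\}$, and let $W$ be positive and continuous on $D=\{H\neq0\}$. Suppose that
\begin{enumerate}[(a)]
\item every $f\in A^p(D,W)$ extends to an entire function, and $\int|f|^pd\mu\lesssim\int_D|f|^pW\,dV$;
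\item $\int_D|Tx|^pW\,dV\lesssim\|x\|_p^p$ for $x\in E$;
\item $|Q|^{4p}W\lesssim\langle\zeta\rangle^{-6}$ on $D$.
\end{enumerate}
Then $E$ is isomorphic to a complemented subspace of $A^p(\Omega)$ for a bounded domain $\Omega\subset\C^3$. If $-\log W$ is plurisubharmonic on $D$, then $\Omega$ can be taken pseudoconvex.
\end{lemma}

\begin{proof}
By (a) and Proposition \ref{rigid}(2), $S$ maps $A^p(D,W)$ boundedly into $E$. By (b), $T$ maps $E$ boundedly into $A^p(D,W)$. Since $ST$ is the identity, $TS$ is a projection onto a copy of $E$.

Put $\rho=(|Q|^{4p}W)^{1/6}$. As $Q$ has no zeros in $D$, multiplication by $Q^4$ is an isometry from $A^p(D,\rho^6)$ onto $A^p(D,W)$, and $\log|Q|$ is pluriharmonic on $D$. By (c), Lemma \ref{hartogs} applies to $\rho$ and gives both assertions.
\end{proof}

\subsection{The case $p>2$}

In view of Lemma \ref{criterion}, part (1) of Theorem \ref{main} follows from the next result.

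\begin{proposition}\label{convexify}
If $p>2$, there are $H$ and $W$ as in Lemma \ref{criterion} such that $-\log W$ is plurisubharmonic on $D$.
\end{proposition}

\begin{proof}
Use the linear coordinates $s_1=z+u$ and $s_2=z-u$. Let $K'_\nu$ be the closed $\delta_\nu$-neighborhood of $K_\nu$, and put $Y_\nu=s_1(K'_\nu)\cup s_2(K'_\nu)$. By \eqref{escape}, the compact sets $Y_\nu\subset\C$ form a locally finite family. Choose $L_\nu\geq\delta_\nu^{-2}$ such that
\begin{equation}\label{levi}
i\partial\db\log w\leq(p-2)L_\nu\,i\partial\db(|s_1|^2+|s_2|^2)\quad\text{on }K'_\nu.
\end{equation}
There is a continuous function $\Lambda\geq1$ on $\C$ with $\Lambda\geq L_\nu$ on $Y_\nu$ for every $\nu$. Take $a,\chi_0,\chi_1,g$ from Lemma \ref{onevar}, and define
$$A=a(s_1)a(s_2),\qquad b=(p-2)\sum_{l=1}^2\big(\log|a|-\chi_0-\chi_1\big)(s_l),$$
$$H=QA,\qquad W=we^b.$$
The function $W$ is positive and continuous on $D=\{H\neq0\}$, and
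$$-\log W=\Big[-\log w+(p-2)\sum_l\chi_0(s_l)\Big]+(p-2)\sum_l\chi_1(s_l)-(p-2)\log|A|.$$
The Levi form of the bracket is nonnegative on each $K'_\nu$, by \eqref{levi} and the choice of $\Lambda$. It is also nonnegative off the closed set $\bigcup_\nu K'_\nu$, where $-\log w=\Theta$. The second term is plurisubharmonic, and the third is pluriharmonic on $D$. Hence $-\log W$ is plurisubharmonic on $D$.

Since $b\leq4(p-2)$, we have $W\lesssim w$. So (b) and (c) follow from Lemma \ref{smooth} and \eqref{small}.

It remains to check (a). The zero set of $H$ consists of distinct lines on which one of $z$, $u$, $s_1$, $s_2$ is constant, and $H$ has a simple zero along each. On any bounded subset of $D$, the weight $W$ is at least a positive multiple of $|A|^{p-2}$, and hence of $|H|^{p-2}$. By Lemma \ref{remove}, every $f\in A^p(D,W)$ extends to an entire function.

Fix $\zeta\in K_\nu$, and consider the probability measure $d\omega(\xi)=\eta_{\delta_\nu}(\xi-\zeta)dV(\xi)$. Its image under $s_l$ is supported in $Y_\nu$ and has density $\lesssim\delta_\nu^{-2}\leq\Lambda$ there. Thus $\int g(s_l)d\omega\lesssim1$, and $\int b\,d\omega\geq-C$ with $C$ independent of $\nu$ and $\zeta$. The sub-mean value inequality for $\log|f|$ and Jensen's inequality give
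$$\log|f(\zeta)|^p\leq\int\log\big(|f|^pe^b\big)d\omega-\int b\,d\omega\leq\log\int|f|^pe^b\,d\omega+C.$$
Exponentiating and integrating against $d\mu_\nu(\zeta)$, we obtain
$$\int|f|^pd\mu_\nu\leq e^C\int|f|^pe^bw_\nu\,dV.$$
Summation over $\nu$ gives (a).
\end{proof}

\subsection{The case $1<p<2$}

We first dispose of general domains.

\begin{proof}[Proof of Theorem \ref{main}(2)(i)]
The function $Q$ is a product of two functions of one variable with simple zeros, so $|Q|^{p-2}$ is locally integrable. We may therefore take $\Theta$ in \eqref{w} so large that also
$$\int_{\C^2}M^p|Q|^{p-2}e^{-\Theta}dV<\infty,\qquad|Q|^{5p-2}e^{-\Theta}\leq\langle\zeta\rangle^{-6}.$$
Put $H=Q$ and $W=w+|Q|^{p-2}e^{-\Theta}$. Condition (a) of Lemma \ref{criterion} follows from Lemmas \ref{remove} and \ref{smooth}. Conditions (b) and (c) follow from the last display, Lemma \ref{smooth} and \eqref{small}.
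\end{proof}

Now let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, and let $\psi$ be given by Theorem \ref{KE}. Put
$$\beta=\frac2p-1>0,\qquad\kappa=\frac np,\qquad dV_\psi=e^\psi dV,\qquad[f]=|f|e^{-\psi/p}.$$
For $1<q<\infty$, let $\LL^q$ be the space with norm $\|f\|_q=\|[f]\|_{L^q(dV_\psi)}$. Multiplication by $e^{-\psi/p}$ identifies all these spaces simultaneously with the spaces $L^q(dV_\psi)$. In particular,
$$\LL^p=L^p(\Omega),\qquad\LL^2=L^2(\Omega,e^{-\beta\psi}dV).$$
In the rest of this section, $\langle f,h\rangle=\int_\Omega f\bar he^{-\beta\psi}dV$. Let $P$ be the orthogonal projection of $\LL^2$ onto its holomorphic functions.

Write $\nabla f=\partial f-\frac2pf\partial\psi$, with components $\nabla_jf$, and define
$$\Box f=-\sum_{j,k}\psi^{j\bar k}\nabla_j\db_kf,\qquad\Box'f=-\sum_{j,k}\psi^{j\bar k}\db_k\nabla_jf.$$
Commuting the derivatives gives
\begin{equation}\label{commute}
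\Box'=\Box+2\kappa.
\end{equation}
Since $e^\psi=\det(\psi_{j\bar k})$, the matrix $(\psi^{j\bar k}e^\psi)$ is a cofactor matrix and is divergence free. Integration by parts, when there are no boundary terms, therefore yields
\begin{equation}\label{parts}
\langle\Box f,h\rangle=\int(\db f,\db h)_\psi e^{-\beta\psi}dV,\qquad\langle\Box'f,h\rangle=\int(\nabla f,\nabla h)_\psi e^{-\beta\psi}dV.
\end{equation}

We regard $\Box$ as the self-adjoint operator on $\LL^2$ associated with the first of these forms, taken on all $f\in\LL^2$ for which it is finite. Its kernel is the range of $P$. By completeness, there are cutoff functions $0\leq\varphi_j\leq1$ in $C_c^\infty(\Omega)$ that are eventually $1$ on each compact set and satisfy $\sup|\partial\varphi_j|_\psi\to0$. Cutting off and mollifying shows that $C_c^\infty(\Omega)$ is dense in the form domain. Theorem \ref{hor}, applied with the weight $\beta\psi$, gives
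$$\beta\|f-Pf\|_2^2\leq\int|\db f|_\psi^2e^{-\beta\psi}dV.$$
Hence, for $\lambda>0$, the operator $R=\lambda(\lambda+\Box)^{-1}$ satisfies $R^k\to P$ on $\LL^2$ and
\begin{equation}\label{gap}
\|R^{k+1}-R^k\|_{\LL^2\to\LL^2}\leq(1+\beta/\lambda)^{-k},\qquad k\geq0.
\end{equation}

The point of the next lemma is that the loss $c$ is of second order in $s$.

\begin{lemma}\label{resolvent}
Let $q>2$, $s=1-2/q$ and $c=\kappa(1-\sqrt{1-s^2})$. If $\lambda>c$, then $R$ extends to $\LL^q$ and to $\LL^{q'}$ with norm at most $(1-c/\lambda)^{-1}$.
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$ be smoothly bounded, and let $f\in C^\infty(\overline{\Omega'})$ vanish on the boundary. Put $r=[f]$. Where $f\neq0$, define the $(1,0)$-forms
$$X=\nabla f/f,\qquad Y=\overline{\db f/f},\qquad\text{so that}\quad\partial\log r^2=X+Y.$$
The function $r^{q-2}f$ is of class $C^1$, and its derivatives vanish where $f=0$. Taking $h=r^{q-2}f$ in \eqref{parts}, we get
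\begin{align*}
\Re\langle\Box f,r^{q-2}f\rangle&=\frac q2\int r^q\big(|Y|_\psi^2+s\Re(X,Y)_\psi\big)dV_\psi,\\
\Re\langle\Box'f,r^{q-2}f\rangle&=\frac q2\int r^q\big(|X|_\psi^2+s\Re(X,Y)_\psi\big)dV_\psi.
\end{align*}
Let $x,y\geq0$ be given by $x^2=\int r^q|X|_\psi^2dV_\psi$ and $y^2=\int r^q|Y|_\psi^2dV_\psi$. Subtracting the two identities and using \eqref{commute} gives $\frac q2(x^2-y^2)=2\kappa\|f\|_q^q$. With $t=\sqrt{1-s^2}$, we have
$$y^2-sxy+\frac{1-t}2(x^2-y^2)=\frac12\big(\sqrt{1+t}\,y-\sqrt{1-t}\,x\big)^2\geq0.$$
By the Cauchy--Schwarz inequality, it follows that
$$\Re\langle\Box f,r^{q-2}f\rangle\geq\frac q2(y^2-sxy)\geq-c\|f\|_q^q.$$
H\"older's inequality now gives $(\lambda-c)\|f\|_q\leq\|(\lambda+\Box)f\|_q$, with both norms taken over $\Omega'$.

Let $h\in C_c^\infty(\Omega)$, and exhaust $\Omega$ by smoothly bounded domains $\Omega_j\Subset\Omega$. Let $f_j$ be the orthogonal projection of $(\lambda+\Box)^{-1}h$ onto $H_0^1(\Omega_j)$ with respect to the form of $\lambda+\Box$. It solves the Dirichlet problem $(\lambda+\Box)f_j=h$ in $\Omega_j$, so it is smooth up to the boundary by elliptic regularity. Since $C_c^\infty(\Omega)$ is dense in the form domain, $f_j\to(\lambda+\Box)^{-1}h$ in $\LL^2$. The estimate above and Fatou's lemma give the bound on $\LL^q$. The bound on $\LL^{q'}$ follows because $R$ is self-adjoint.
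\end{proof}

The following uniqueness statement uses the argument of Yau's $L^p$ Liouville theorem \cite{Ya}.

\begin{lemma}\label{liouville}
If $\lambda>\kappa$ and $v\in\LL^p$ satisfies $(\lambda+\Box)v=0$ in the sense of distributions, then $v=0$.
\end{lemma}

\begin{proof}
By ellipticity, $v$ is smooth. Put $r=[v]$, $\Delta=\sum\psi^{j\bar k}\partial_j\db_k$ and
$$N=\big(|\nabla v|_\psi^2+|\db v|_\psi^2\big)e^{-2\psi/p}.$$
Direct differentiation and \eqref{commute} give
$$\Delta r^2=N-\Re\big((\Box v+\Box'v)\bar v\big)e^{-2\psi/p}=N+2(\lambda-\kappa)r^2,\qquad|\partial r^2|_\psi^2\leq2r^2N.$$
Hence $r_\delta=(r^2+\delta)^{1/2}$ satisfies $\Delta r_\delta\geq(\lambda-\kappa)r^2/r_\delta$ for $\delta>0$. Multiply by $\varphi_j^2r_\delta^{p-1}$ and integrate by parts:
\begin{align*}
(\lambda-\kappa)\int\varphi_j^2r^2r_\delta^{p-2}dV_\psi
&\leq\int\Big(2\varphi_jr_\delta^{p-1}|\partial r_\delta|_\psi|\partial\varphi_j|_\psi-(p-1)\varphi_j^2r_\delta^{p-2}|\partial r_\delta|_\psi^2\Big)dV_\psi\\
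&\leq\frac1{p-1}\int r_\delta^p|\partial\varphi_j|_\psi^2\,dV_\psi.
\end{align*}
Letting $\delta\to0$ and then $j\to\infty$ gives $r=0$.
\end{proof}

\begin{proposition}\label{projection}
If $\frac{2n+2}{n+2}<p<2$, then $P$ extends from $\LL^2\cap L^p(\Omega)$ to a projection from $L^p(\Omega)$ onto $A^p(\Omega)$, whose norm is bounded in terms of $n$ and $p$.
\end{proposition}

\begin{proof}
The hypothesis says that $0<\beta<1/(n+1)$. Since $2\kappa=n(1+\beta)$, this gives $\beta^2+2\beta\kappa<1$, that is, $\beta<\sqrt{1+\kappa^2}-\kappa$. In Lemma \ref{resolvent}, choose $q$ so that $s=(1+\kappa^2)^{-1/2}$. Then
$$s-c=\sqrt{1+\kappa^2}-\kappa>\beta.$$
Thus $\vartheta=\beta/s$ lies in $(0,1)$, and
$$\frac1p=\frac{1-\vartheta}2+\frac\vartheta{q'},\qquad(1-\vartheta)\beta>\vartheta c.$$
By the last inequality, we can fix $\lambda>\kappa$, depending only on $n$ and $p$, such that
$$\varrho:=(1+\beta/\lambda)^{-(1-\vartheta)}(1-c/\lambda)^{-\vartheta}<1.$$
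Lemma \ref{resolvent}, \eqref{gap} and the Riesz--Thorin theorem give
$$\|R^{k+1}-R^k\|_{\LL^p\to\LL^p}\leq C(n,p)\varrho^k,\qquad k\geq0.$$
So $R^k$ converges in the operator norm of $\LL^p=L^p(\Omega)$ to an operator $\tilde P$ whose norm is bounded in terms of $n$ and $p$. On the dense subspace $\LL^2\cap\LL^p$, the operator $\tilde P$ agrees with $P$. Its range is therefore contained in the closed subspace $A^p(\Omega)$.

By density, $(\lambda+\Box)Rf=\lambda f$ in the sense of distributions for every $f\in\LL^p$. If $f\in A^p(\Omega)$, then $\Box f=0$, and so $(\lambda+\Box)(f-Rf)=0$. Lemma \ref{liouville} gives $Rf=f$, whence $\tilde Pf=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)(ii)]
Only the isomorphism remains, and we argue as in \cite{LP}. Let $\tilde P$ be the projection just constructed, and take $J$ and $L$ from Lemma \ref{discrete} with $\eps\|\tilde P\|<1$. Then $\tilde PJ$ is invertible on $A^p(\Omega)$, so $A^p(\Omega)$ is isomorphic to a complemented subspace of $L\cong l^p$. It is infinite-dimensional, since it contains the polynomials. Theorem \ref{banach}(2) finishes the proof.
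\end{proof}

\section{Applications}\label{app}

\subsection{Bases and projections}

We can now answer the questions of the introduction.

\begin{corollary}\label{noAP}
Let $1<p<\infty$, $p\neq2$ and $n\geq3$. There is a bounded domain $\Omega\subset\C^n$, pseudoconvex if $p>2$, such that
\begin{enumerate}[(1)]
\item $A^p(\Omega)$ fails the approximation property;
\item $A^p(\Omega)$ has neither a Schauder basis nor a finite-dimensional Schauder decomposition;
\item $A^p(\Omega)$ is not isomorphic to a complemented subspace of any $L^p$ space. In particular, there is no bounded projection from $L^p(\Omega)$ onto $A^p(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a subspace given by Theorem \ref{banach}(1). The approximation property passes to complemented subspaces, so (1) holds. Assertions (2) and (3) follow from (1).
\end{proof}

By Lemma \ref{discrete}, every Bergman space is isomorphic to a subspace of $l^p$. Theorem \ref{main}(1) is therefore best possible, in the following sense.

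\begin{corollary}
Let $2<p<\infty$ and $n\geq3$. A Banach space is isomorphic to a complemented subspace of $A^p(\Omega)$ for some bounded pseudoconvex domain $\Omega\subset\C^n$ if and only if it is isomorphic to a closed subspace of $l^p$.
\end{corollary}

\subsection{Weighted Fock spaces}

For $\alpha>0$ and a positive continuous function $w$ on $\C^n$, let
$$F^p_{\alpha,w}(\C^n)=A^p\big(\C^n,e^{-\frac{p\alpha}2|\cdot|^2}w\big).$$
The spaces in \cite{CHW} are of this form, with $n=1$ and $w$ subject to an $A_\infty$-type condition rather than continuity. For unrestricted weights in several variables, every subspace of $l^p$ occurs.

\begin{theorem}\label{fock}
Let $1<p<\infty$, $\alpha>0$ and $n\geq2$. A Banach space is isomorphic to $F^p_{\alpha,w}(\C^n)$ for some positive continuous weight $w$ if and only if it is isomorphic to a closed subspace of $l^p$. Moreover, for every closed subspace $E\subset l^p$ and every $\eps>0$, there is a smooth positive weight $w$ such that the Banach--Mazur distance between $F^p_{\alpha,w}(\C^n)$ and $E$ is at most $1+\eps$.
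\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{discrete}. For the converse, we may absorb the Gaussian factor into the weight and assume that $E$ is the space \eqref{E}.

Let $n=2$. Carry out the construction of Subsection \ref{construction}, up to and including Lemma \ref{smooth}, with $Z=\{1/2,1/3,\dots\}$. If $f\in A^p(\C^2,w)$, then Lemma \ref{smooth} and Proposition \ref{rigid} show that $Sf\in E$ and that $f-TSf$ vanishes on $Z\times\C$. Since $Z$ has an accumulation point, $f=TSf$. Hence $T$ maps $E$ onto $A^p(\C^2,w)$, and
$$\|x\|_p^p\leq\|Tx\|^p_{A^p(\C^2,w)}\leq(1+3\eps)\|x\|_p^p.$$
As $\eps$ is arbitrary, the case $n=2$ follows.

For $n>2$, multiply $w$ by $\prod_{j=3}^n(1+|\zeta_j|^2)^{-1-p/2}$. An entire function of one variable is $p$-integrable against $(1+|s|^2)^{-1-p/2}dA(s)$ exactly when it is constant. By Fubini's theorem, the new space consists of the functions in $A^p(\C^2,w)$, regarded as independent of $\zeta_3,\dots,\zeta_n$, and its norm is a constant multiple of the old one.
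\end{proof}

In particular, for every $p\neq2$ there is a smooth positive weight on $\C^2$ whose Fock space fails the approximation property.

\end{document}
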